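\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\DD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the Khasminskii--Whitham averaging
for the damped-driven KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuksin and Piatnitski studied the periodic KdV equation with viscosity
$\nu$ and a random force of size $\sqrt\nu$. Their theorem says that, as
$\nu\to0$, on times of order $\nu^{-1}$ the KdV actions of a solution
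obey the averaged (Whitham) equation, and that the angles of a stationary
solution become uniformly distributed. We give a short proof. One
exponential supermartingale shows that at every positive time the limiting
actions are non-zero and non-resonant. The averaging then follows from
Ito's formula for an explicit corrector. No growth bounds on the
derivatives of the Birkhoff map are needed.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

For $2\pi$-periodic functions with zero mean, the KdV equation
\begin{equation}\label{kdv}
\dot u+V(u)=0,\qquad V(u)=u_{xxx}-6uu_x,
\end{equation}
has global actions $I=(I_1,I_2,\dots)$ and angles
$\vp=(\vp_1,\vp_2,\dots)$, in which it becomes $\dot I=0$,
$\dot\vp=W(I)$. Under a perturbation of size $\nu$ the actions need a time
$\nu^{-1}$ to change, and meanwhile the angles make many turns. The
averaging principle, which for KdV bears Whitham's name, predicts that the
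equation for $I$ may then be averaged in $\vp$. For random perturbations of
finite-dimensional integrable systems this principle goes back to
Khasminskii \cite{Kh} and was proved by Freidlin and Wentzell \cite{FW}.

Kuksin and Piatnitski \cite{KP} treated the damped-driven equation
\begin{equation}\label{eq}
\dot u-\nu u_{xx}+V(u)=\sqrt\nu\,\frac{\p}{\p t}
\sum_{s\in\Z\setminus\{0\}}b_s\beta_s(t)e_s(x),\qquad 0<\nu\le1.
\end{equation}
Here the $\beta_s$ are independent standard Wiener processes,
$e_s=\cos sx$ for $s>0$, $e_s=\sin sx$ for $s<0$, and the real numbers
$b_s$ satisfy
\begin{equation}\label{b}
0<|b_s|\le C_m|s|^{-m}\qquad\text{for all }s,\ m.
\end{equation}
Let $u^\nu$ be either a stationary solution, or the solution whose initial
value is a fixed smooth non-random function $u_0$. In the slow time
$\tau=\nu t$ its actions $I^\nu$ satisfy an Ito equation
$dI=F\,d\tau+\sigma\,d\beta$, whose coefficients depend on $(I,\vp)$. With
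$A=\sigma\sigma^t$, and with $\av{\cdot}$ standing for the mean in $\vp$,
the Whitham equation is
\begin{equation}\label{whi}
dI=\av F(I)\,d\tau+\av A(I)^{1/2}\,dw .
\end{equation}
We reprove the two main results of \cite{KP}. Their detailed forms are
Theorems~\ref{tA} and~\ref{tB}.

\medskip\noindent{\bf Theorem A.} {\it The laws of the processes
$I^\nu(\cdot)$ are tight. Every limit $I^0=\lim_{\nu_j\to0}I^{\nu_j}$ in
distribution is a weak solution of \eqref{whi}, and
$\PP\{I^0_k(\tau)=0\}=0$ for all $k\ge1$ and $\tau>0$.}

\medskip\noindent{\bf Theorem B.} {\it For stationary solutions the law of
$(I^{\nu_j}(\tau),\vp^{\nu_j}(\tau))$ tends to $q^0\times d\vp$, where $q^0$
is the law of $I^0(0)$ and $d\vp$ is the Haar measure on $\T^\infty$.}
\medskip

There are two obstacles: the faces $\{I_k=0\}$, where the equation for the
actions degenerates, and the resonances $\{\xi\cdot W(I)=0\}$, where the
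fast motion is not ergodic. In \cite{KP} the faces are handled by
constructing an auxiliary rotated process, and the resonances by a
stratification of the set where $W$ degenerates. Both steps rely on
Krylov's estimates. They are followed by Khasminskii's partition of the
time interval, with small-divisor bounds on each piece. The later works
\cite{K10,HKP}, which identify the limit by means of an effective equation,
build on the same scheme.

Here both obstacles are removed by one statement, Lemma~\ref{key}. It says
that if $|f|$ depends only on the actions, then at a given time $\tau>0$ the
limiting process almost surely avoids the tori on which $f=0$ and $df\ne0$.
Taking for $f$ a Birkhoff coordinate, we exclude the faces. Taking the
successive derivatives of $\xi\cdot W$, we exclude the resonances. After
that it suffices to average monomials in the Birkhoff coordinates, and for a
monomial the regularised homological equation is solved by one division
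(Lemma~\ref{aver}). We never write an equation for the angles or partition
the time interval. Krylov's inequality appears only in the supplementary
assertion 3) of Theorem~\ref{tB}.

The argument also settles two points left open by the original proof.
First, \cite{KP} uses polynomial bounds on the derivatives of the Birkhoff
map, which are stated there without proof; the survey \cite{HK} lists them
as a problem. We use compactness instead. Second, Kuksin pointed out in
\cite{K10} that for the Cauchy problem the proof in \cite{KP} controls
$\PP\{I_k(\tau)<\delta\}$ only after integration in $\tau$. We work at a
fixed $\tau>0$, as Theorem~A requires.

\medskip
{\bf Sources of the method.} The weight in Lemma~\ref{key} is a Gaussian
barrier, of the kind familiar from the regularity theory of non-divergence
parabolic equations. For related fixed-time bounds on elliptic martingales
see \cite{GPZ,AZ}. Non-degeneracy of inviscid limits was derived from Ito's
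formula for integrals of motion by Shirikyan \cite{Sh}, through local times.
The descent through the derivatives of an analytic function is present, in a
quantitative form, in \cite[Lemma~5.2]{KP}. Correctors are a standard tool
of averaging \cite{PSV}. The a priori estimates come from the KdV
conservation laws, as in \cite{KP}, and are proved in the Appendix. No result
of \cite{KP} is used.

\medskip\noindent{\it Agreements.} The number $T>0$ is arbitrary and fixed.
Constants never depend on $\nu$. Sobolev indices are integers.

\noindent{\it Notations.} $\DD\zeta$ is the law of $\zeta$, $\chi_Q$ is the
indicator of $Q$, and $[M,N]$ is the covariation of two local martingales.
The torus $\T^\infty$ carries the product topology.

\section{The equation and Ito's formula}\label{s1}

Let $H^m$ be the space of real functions $u=\sum u_se_s$ with finite norm
$\|u\|_m^2=\sum|s|^{2m}u_s^2$. In the slow time, which we use from now on,
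equation \eqref{eq} reads
\begin{equation}\label{slow}
du=\big(u_{xx}-\nu^{-1}V(u)\big)\,d\tau+\sum_sb_se_s\,d\beta_s,
\end{equation}
with new Wiener processes $\beta_s$. For fixed $\nu$ this is a semilinear
parabolic equation with smooth additive noise. By the standard theory it is
locally well posed in $H^m$, $m\ge1$, and its solutions are smooth in $x$
for $\tau>0$. The estimates of the Appendix exclude blow-up and, by the
Bogolyubov--Krylov argument, give a stationary solution. Its uniqueness is
not needed. So in both our cases $u^\nu$ is a continuous process in every
$H^m$.

If $f$ is a smooth real or complex function on some $H^m$, then
\begin{equation}\label{ito}
f(u^\nu(\tau))=f(u^\nu(0))+\int_0^\tau(\nu^{-1}Xf+Lf)(u^\nu(r))\,dr+M^f(\tau).
\end{equation}
Here $Xf(u)=-df(u)V(u)$ is the derivative along the KdV flow,
\[
Lf(u)=df(u)u_{xx}+\frac12\sum_sb_s^2\,d^2f(u)[e_s,e_s],\qquad
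dM^f=\sum_sb_s\,df(u^\nu)e_s\,d\beta_s .
\]
We put
\[
\Gamma f(u)=\sum_sb_s^2\,|df(u)e_s|^2,
\]
so that $d[M^f,\overline{M^f}]=\Gamma f\,d\tau$. The operators $L$ and
$\Gamma$ do not contain $\nu$. By \eqref{b}, $\Gamma f(u)=0$ only if
$df(u)=0$.

\begin{theorem}\label{apriori}
For all $m,N\ge1$ we have
$\E\max_{0\le\tau\le T}\|u^\nu(\tau)\|_m^N\le C(m,N,T)$.
In the Cauchy problem the constant also depends on $u_0$.
\end{theorem}

The proof is in the Appendix.

\section{Preliminaries on the Birkhoff map}\label{s2}

Let $h^m$ be the real Hilbert space of complex sequences
$v=(v_1,v_2,\dots)$ with $\sum k^{2m+1}|v_k|^2<\infty$. Let $h^m_I$ be the
space of real sequences with finite norm $|I|_m=2\sum k^{2m+1}|I_k|$, and
let $h^m_{I+}$ be its cone $\{I_k\ge0\ \forall k\}$. We use the following
facts on the unperturbed equation.

\begin{theorem}\label{birk}
There is a map $\Psi:u\mapsto v$ with the following properties, where
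$I_k=\frac12|v_k|^2$.

1) For each $m\ge0$ it is a real-analytic diffeomorphism $H^m\to h^m$.

2) It transforms \eqref{kdv} to the system $\dot v_k=iW_k(I)v_k$, $k\ge1$.

3) Each $W_k$ is real-analytic in a neighbourhood of $h^1_{I+}$ in $h^1_I$,
and $\p W_k/\p I_l(0)=c\,\delta_{kl}$ with $c\ne0$.

4) $|I(u)|_m\le C_m(1+\|u\|_m)^{2m+2}$ for $m\ge1$.
\end{theorem}

Assertions 1)--3) are proved in \cite{KaP} and are collected in
\cite[Section~1]{KM}. There the period is one and $c=-6$; rescaling changes
only constants. Assertion 4) is \cite[Theorem~2]{Mo}; the first polynomial
bounds of this type are due to Korotyaev \cite{Ko}.

We regard $v_k$, $I_k$ and $\vp_k=\arg v_k$ (with $\arg0=0$) as functions of
$u$. The map
\begin{equation}\label{param}
h^m_{I+}\times\T^\infty\to H^m,\qquad
(I,\vp)\mapsto u(I,\vp)=\Psi^{-1}\big((\sqrt{2I_k}\,e^{i\vp_k})_{k\ge1}\big),
\end{equation}
is onto. It is continuous, since $|\sqrt a-\sqrt b|^2\le|a-b|$. Write
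$T_I=u(I,\T^\infty)$ for the invariant torus with actions $I$. As
$\T^\infty$ is compact, for a continuous real function $f$ on $H^m$ both
\[
\av f(I)=\int_{\T^\infty}f(u(I,\vp))\,d\vp\qquad\text{and}\qquad\min_{T_I}f
\]
are continuous on $h^m_{I+}$. In particular, a continuous function of $u$
which depends only on the actions is a continuous function of $I$.

The set
\[
K_R=\{u:\ |I(u)|_4\le R\}
\]
is a union of tori. It is compact in $H^3$, because $\Psi(K_R)$ is a closed
ball of $h^4$ and so is compact in $h^3$. If $f$ is smooth on $H^1$, then
$Lf$ and $\Gamma f$ are continuous on $H^3$. Hence
\begin{equation}\label{bdd}
\text{for $f$ smooth on $H^1$, the functions $f,\ Lf,\ \Gamma f$ are bounded on $K_R$.}
\end{equation}

\section{The equation for the actions}\label{s3}

Since $XI_k=0$, formula \eqref{ito} gives $dI=F\,d\tau+\sigma\,d\beta$, where
\[
F_k=LI_k,\qquad\sigma_{ks}=b_s\,dI_k(u)e_s,\qquad
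A_{kl}=\sum_s\sigma_{ks}\sigma_{ls}.
\]
The map $u\mapsto I(u)$ is analytic from $H^m$ to $h^m_I\subset l^2$. So $F$
is continuous from $H^{m+2}$ to $h^m_I$, and $A(u)$ is a non-negative
trace-class operator in $l^2$, continuous in $u\in H^0$. The coefficients of
\eqref{whi} are thus well defined.

For a continuous curve $I(\cdot)$ in $h^4_{I+}$ set
\[
\tau_R=T\wedge\inf\{\tau\ge0:\ |I(\tau)|_4\ge R\}.
\]
Theorem~\ref{apriori} and Theorem~\ref{birk}.4 give
\begin{equation}\label{mom}
\E\max_{0\le\tau\le T}|I^\nu(\tau)|_m^N\le C(m,N,T),\qquad
\PP\{\tau_R(I^\nu)<T\}\le C/R.
\end{equation}

\begin{lemma}\label{tight}
For each $m\ge0$ the laws $\DD I^\nu(\cdot)$ are tight in
$C([0,T];h^m_{I+})$.
\end{lemma}

\begin{proof}
Before $\tau_R$ the drift and diffusion of $I^\nu_k$ are bounded, by
\eqref{bdd}. Kolmogorov's criterion and \eqref{mom} show that each coordinate
$I_k^\nu$ is tight in $C[0,T]$. The $h^m_I$-norm of the tail $(I_k)_{k>n}$ is
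at most $n^{-2}|I|_{m+1}$, so by \eqref{mom} the tails are uniformly small.
\end{proof}

From now on we fix a sequence $\nu_j\to0$ along which $I^{\nu_j}$ converges
in distribution to a process $I^0$ in one of these spaces. By the lemma it
converges in all of them. By Fatou's lemma $I^0$ also satisfies \eqref{mom}.

\section{Zeros of the integrals of motion}\label{s4}

\begin{lemma}\label{key}
Let $f:H^1\to\C$ be a smooth function such that $|f|$ depends only on the
actions, and let $0<\tau\le T$. Then almost surely the following holds: if
$f$ vanishes on the torus $T_{I^0(\tau)}$, then $df=0$ at some point of this
torus.
\end{lemma}

\begin{proof}
Put $Y=|f|^2$. Then $XY=0$, so the equation for $Y(u^\nu)$ has no term of
order $\nu^{-1}$. Also $LY=\Gamma f+2\,\mathrm{Re}(\bar fLf)$ and
$\Gamma Y\le4|f|^2\Gamma f$. By \eqref{bdd} there is $C=C(R)>0$ such that
\begin{equation}\label{LY}
\Gamma f-LY\le C|f|,\qquad\Gamma Y\le C|f|^2\qquad\text{on }K_R.
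\end{equation}
Take $\delta>0$. For $0\le r\le\tau$ set $\ell(r)=\tau+\delta-r$ and
\[
\Xi(r)=\int_0^r\frac{\Gamma f(u^\nu(r'))}{\ell(r')}\,dr'
-\frac{Y(u^\nu(r))}{\ell(r)}.
\]
By \eqref{ito},
\[
d\Xi=\Big(\frac{\Gamma f-LY}{\ell}-\frac Y{\ell^2}\Big)dr-\frac{dM^Y}{\ell}.
\]
Write $y=|f|/\ell$. Before $\tau_R$ the drift of $\Xi$ is at most $Cy-y^2$,
and its quadratic variation grows at a rate at most $Cy^2$, by \eqref{LY}.
Therefore the drift of $e^{\Xi/C}$ is at most
\[
e^{\Xi/C}\Big(y-\frac{y^2}{C}+\frac{y^2}{2C}\Big)\le\frac C2\,e^{\Xi/C}.
\]
So $\exp(\Xi(r)/C-Cr/2)$, stopped at $\tau_R$, is a positive local
supermartingale with initial value at most one.

Let $\gamma(I)=\min_{T_I}\Gamma f$ and
$\Omega_R=\{\max_{[0,\tau]}|I|_4<R\}$. Since
$\gamma(I^\nu)\le\Gamma f(u^\nu)$, we have shown that for $I=I^\nu$
\begin{equation}\label{main}
\E\Big[\chi_{\Omega_R}\exp\frac1C\Big(
\int_0^\tau\frac{\gamma(I(r))\,dr}{\tau+\delta-r}
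-\frac{Y(I(\tau))}\delta\Big)\Big]\le e^{C\tau/2}.
\end{equation}
The functions $\gamma$ and $Y$ are continuous in $I$, and $\Omega_R$ is open.
So the expression in the square brackets is a non-negative lower
semicontinuous functional on $C([0,T];h^4_{I+})$, and \eqref{main} holds for
$I=I^0$ as well.

Now restrict the expectation to the event $\{Y(I^0(\tau))=0\}$, let
$\delta\downarrow0$ by monotone convergence, and then let $R\to\infty$.
Almost surely on this event
\[
\int_0^\tau\frac{\gamma(I^0(r))}{\tau-r}\,dr<\infty.
\]
As $\gamma(I^0(r))$ is continuous in $r$, this forces $\gamma(I^0(\tau))=0$.
Thus $\Gamma f$, and with it $df$, vanishes somewhere on $T_{I^0(\tau)}$.
\end{proof}

\begin{corollary}\label{generic}
Let $0<\tau\le T$. Then almost surely

1) $I^0_k(\tau)>0$ for all $k$;

2) $\xi\cdot W(I^0(\tau))\ne0$ for all non-zero integer vectors $\xi$ with
finite support.
\end{corollary}

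\begin{proof}
1) Apply the lemma to $f=v_k$. Its differential vanishes nowhere, since
$\Psi$ is a diffeomorphism.

2) Fix $\xi$ and put $\omega=\xi\cdot W$. Let $g$ be $\omega$ or one of its
countably many partial derivatives in the variables $I_k$. Apply the lemma to
$f(u)=g(I(u))$. If $df(u)=0$, then $v_k\,\p g/\p I_k=0$ for every $k$, again
because $\Psi$ is a diffeomorphism. In view of 1), outside one null event we
have, for all these $g$,
\[
g(I^0(\tau))=0\quad\Longrightarrow\quad
\frac{\p g}{\p I_k}(I^0(\tau))=0\ \ \text{for all }k.
\]
Suppose that $\omega(I^0(\tau))=0$ at an outcome outside this event. By
induction, all partial derivatives of $\omega$ vanish at $I^0(\tau)$. Finite
sequences are dense in $h^1_I$, so the Taylor series of $\omega$ at this point
is zero. By analyticity $\omega$ vanishes on the whole convex set $h^1_{I+}$.
This is impossible, because $\p\omega/\p I_k(0)=c\,\xi_k$.
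\end{proof}

\section{Averaging along the KdV flow}\label{s5}

\begin{lemma}\label{aver}
For every continuous function $f:H^3\to\C$,
\[
\max_{0\le\tau\le T}\Big|\int_0^\tau
\big(f(u^{\nu_j}(r))-\av f(I^{\nu_j}(r))\big)\,dr\Big|\to0
\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
By \eqref{mom} it is enough to take the maximum over $\tau\le\tau_R$, with
$R$ fixed. Then only the restriction of $f$ to $K_R$ matters. By the
Stone--Weierstrass theorem, polynomials in the variables $v_k,\bar v_k$ are
dense in $C(K_R)$, and averaging does not increase the supremum over $K_R$.
So we may assume that $f$ is a monomial $\prod v_k^{a_k}\bar v_k^{a'_k}$. Put
$\xi=a-a'$. If $\xi=0$, then $f=\av f$ and there is nothing to prove.

If $\xi\ne0$, then $\av f=0$ and $Xf=i\omega f$, where $\omega=\xi\cdot W(I)$.
For $\e>0$ the function
\[
g=\frac f{i\omega-\e}
\]
is smooth on $H^1$. As $X\omega=0$, it satisfies $f=Xg-\e g$. Formula
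\eqref{ito}, multiplied by $\nu$, gives
\[
\int_0^\tau Xg(u^\nu)\,dr=\nu\Big(g(u^\nu(\tau))-g(u^\nu(0))
-\int_0^\tau Lg(u^\nu)\,dr-M^g(\tau)\Big).
\]
By \eqref{bdd} and Doob's inequality, the maximum over $\tau\le\tau_R$ of the
modulus of this expression has expectation at most $\nu C(R,\e)$. On $K_R$ we
also have $|\e g|\le C(R)\,\e(\omega^2+\e^2)^{-1/2}$, and the right-hand side
is a bounded continuous function of the actions. Hence
\[
\limsup_{j\to\infty}\E\max_{\tau\le\tau_R}
\Big|\int_0^\tau f(u^{\nu_j})\,dr\Big|
\le C(R)\int_0^T\E\,\frac{\e}{\sqrt{\omega(I^0(r))^2+\e^2}}\,dr .
\]
By Corollary~\ref{generic} and dominated convergence, the last integral tends
to zero with $\e$.
\end{proof}

\section{The limiting process}\label{s6}

\begin{theorem}\label{tA}
For any $p\ge0$ the laws $\DD I^\nu(\cdot)$ are tight in
$C([0,T];h^p_{I+})$. Every limit $I^0$, as $\nu\to0$, has the following
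properties.

1) $\E\max_{0\le\tau\le T}|I^0(\tau)|_m^N\le C(m,N,T)$ for all $m,N$. The
process is stationary if the $u^\nu$ are, and otherwise $I^0(0)=I(u_0)$.

2) It solves the martingale problem with drift $\av F$ and covariance
$\av A$. That is, in its natural filtration the processes
\[
N_k(\tau)=I^0_k(\tau)-I^0_k(0)-\int_0^\tau\av{F_k}(I^0)\,dr
\]
are continuous local martingales, and
$[N_k,N_l](\tau)=\int_0^\tau\av{A_{kl}}(I^0)\,dr$.

3) On an extension of the probability space it satisfies \eqref{whi} with a
cylindrical Wiener process $w$ in $l^2$.

4) $\PP\{I_k^0(\tau)=0\}=0$ for all $k\ge1$ and $0<\tau\le T$.
\end{theorem}

\begin{proof}
Tightness and 1) follow from Section~\ref{s3}, and 4) is
Corollary~\ref{generic}.

2) Let $\phi$ be one of the functions $I_k$, $I_kI_l$. On curves $I(\cdot)$
consider the functional
\[
N^\phi_R(\tau)=\phi(I(\tau\wedge\tau_R))-\phi(I(0))
-\int_0^{\tau\wedge\tau_R}\av{L\phi}(I(r))\,dr,
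\]
which is bounded by \eqref{bdd}. As $X\phi=0$, for $I=I^{\nu_j}$ it differs
from the martingale $M^\phi(\tau\wedge\tau_R)$ by
$\int_0^{\tau\wedge\tau_R}(L\phi-\av{L\phi})\,dr$. This integral is bounded,
and tends to zero in probability by Lemma~\ref{aver}. So if $\tau'<\tau''$
and $G$ is a bounded continuous functional of $I|_{[0,\tau']}$, then
\[
\E\big[G\cdot\big(N_R^\phi(\tau'')-N_R^\phi(\tau')\big)\big](I^{\nu_j})\to0.
\]
The functional $\tau_R$ is continuous at every curve for which the monotone
function $R'\mapsto\tau_{R'}$ is continuous at $R$. For all but countably many
$R$, almost every trajectory of $I^0$ is such a curve. For these $R$ we may
pass to the limit, and $N^\phi_R$ is a martingale for $I=I^0$.

With $\phi=I_k$ this says that $N_k$ is a local martingale. Next,
\[
\av{L(I_kI_l)}=I_k\av{F_l}+I_l\av{F_k}+\av{A_{kl}} .
\]
Comparing the result for $\phi=I_kI_l$ with Ito's product rule, we get the
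formula for $[N_k,N_l]$.

3) We use the representation theorem \cite[Theorem~8.2]{DZ}: a continuous
square integrable martingale in a Hilbert space, starting at zero and with
quadratic variation $\int\Sigma\Sigma^*dr$, equals $\int\Sigma\,dw$ on an
extension of the probability space. Put $N=(N_k)$ and
$\lambda=(1+\operatorname{tr}\av A(I^0))^{-1/2}$. The theorem applies to the
$l^2$-valued martingale $\int\lambda\,dN$ with
$\Sigma=\lambda\av A^{1/2}$. Dividing by $\lambda$ we obtain
$dN=\av A^{1/2}dw$.
\end{proof}

\noindent{\bf Remark.} In \cite{KP} the $N_k$ are also shown to be square
integrable, on the basis of the polynomial bounds on $d\Psi$ assumed there.
Under that assumption $\av{A_{kk}}$ grows polynomially, so 1) gives
$\E[N_k,N_k](T)<\infty$ and the same conclusion follows. The local form 2) is
all that a weak solution of \eqref{whi} requires.

\begin{theorem}\label{tB}
Let the solutions $u^\nu$ be stationary, let $q^0=\DD I^0(0)$ and $\tau\ge0$.
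Then

1) $\DD\vp^\nu(\tau)$ converges weakly to $d\vp$ as $\nu\to0$;

2) $\DD(I^{\nu_j}(\tau),\vp^{\nu_j}(\tau))$ converges weakly to
$q^0\times d\vp$ on $h^p_{I+}\times\T^\infty$, for any $p$;

3) for each $n$ the law of $(I^0_1,\dots,I^0_n)(0)$ is absolutely continuous
with respect to the Lebesgue measure.
\end{theorem}

\begin{proof}
Let $f$ be bounded and continuous on $H^3$. By stationarity and
Lemma~\ref{aver},
\[
\E f(u^{\nu_j}(\tau))=\frac1T\,\E\int_0^Tf(u^{\nu_j})\,dr
=\E\av f(I^{\nu_j}(0))+o(1)\to\int\av f\,dq^0 .
\]
So $\DD u^{\nu_j}(\tau)$ converges to the image $\mu^0$ of $q^0\times d\vp$
under the map \eqref{param}. This holds in $H^3$ and, by
Theorem~\ref{apriori}, in every $H^p$. Since $q^0=\DD I^0(T)$,
Corollary~\ref{generic} shows that $\mu^0$-almost everywhere all the actions
are positive. At such points the map $u\mapsto(I,\vp)$ is continuous and
inverts \eqref{param}. This proves 2). Every sequence $\nu\to0$ has a
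subsequence to which 2) applies, so 1) follows.

3) If $I_1,\dots,I_n>0$, the differentials $dI_1(u),\dots,dI_n(u)$ are
linearly independent. By \eqref{b} the matrix $(A_{kl})_{k,l\le n}$ is then
positive definite, and so is its average. Thus the Ito process
$x=(I_1^0,\dots,I^0_n)$ has continuous coefficients and a non-degenerate
diffusion until the first time $\zeta$ at which one of its coordinates
vanishes. By stationarity and Corollary~\ref{generic}, $\zeta>0$ almost
surely.

By Krylov's inequality \cite{Kr}, an Ito process in $\R^n$ with bounded
coefficients and a uniformly positive diffusion matrix spends zero time in any
Borel set $Z$ of Lebesgue measure zero. By localisation this is true for $x$
before $\zeta$. Hence, as $\e\to0$,
\[
\PP\{x(0)\in Z\}=\frac1\e\,\E\int_0^\e\chi_Z(x(r))\,dr
\le\PP\{\zeta<\e\}\to0 .\qedhere
\]
\end{proof}

\section{Appendix}

We prove Theorem~\ref{apriori}. Fix $m\ge1$. Besides $\|u\|_0^2$, equation
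\eqref{kdv} has a classical integral of motion $J_m=\|u\|_m^2+R_m(u)$, where
$R_m$ is a finite linear combination of terms
\[
\int u^{(m_1)}\cdots u^{(m_n)}\,dx,\qquad 3\le n\le m+2,\quad
0\le m_i<m,\quad\sum m_i=2m+4-2n
\]
(see \cite{KaP}). Put $\rho=1+\|u\|_0$. By interpolation,
\begin{align*}
|u^{(j)}|_{L^2}&\le C\rho\,(1+\|u\|_l)^{j/l}&&(j\le l),\\
|u^{(j)}|_{L^\infty}&\le C\rho\,(1+\|u\|_l)^{(j+1/2)/l}&&(j<l).
\end{align*}
In a term of $R_m$, estimate all factors in $L^\infty$ with $l=m$. In a term
of $dR_m(u)u_{xx}$, take $l=m+1$, and estimate the factor with two extra
derivatives in $L^2$ and the others in $L^\infty$. The resulting powers of
$1+\|u\|_l$ are, respectively,
\[
\frac{2m+4-2n+n/2}{m}\qquad\text{and}\qquad
\frac{2m+6-2n+(n-1)/2}{m+1}.
\]
Since $n\ge3$, both are at most $2-\frac1{2m}$. Set
\[
q=2m(m+3),\qquad\alpha=1-\frac1{2q},\qquad
Z_l=1+\|u\|_l^2+\|u\|_0^{2q}.
\]
Then $\rho^{m+2}(1+\|u\|_l)^{2-1/(2m)}\le CZ_l^\alpha$. Replacing a factor
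$u^{(m_i)}$ by $e_s^{(m_i)}$ costs at most $|s|^m$. Therefore
\begin{gather*}
|R_m|+|s|^{-m}|dR_m(u)e_s|+|s|^{-2m}\big|d^2R_m(u)[e_s,e_s]\big|
\le CZ_m^\alpha,\\
|dR_m(u)u_{xx}|\le CZ_{m+1}^\alpha .
\end{gather*}

Consider the integral of motion $U=a+J_m+\|u\|_0^{2q}$, where the constant $a$
is so large that $\frac12Z_m\le U\le CZ_m$. The bounds above, \eqref{b}, and
the inequalities $\|u\|_0\le\|u\|_1$ and $Z_m\le Z_{m+1}$ give, with some
$\kappa>0$,
\begin{gather*}
LU\le-2\|u\|_{m+1}^2-2q\|u\|_0^{2q}+CZ_{m+1}^\alpha\le-2\kappa U+C,\\
\Gamma U\le CU^{2\alpha}.
\end{gather*}
As $\alpha<1$, for every integer $N\ge1$ we obtain
\begin{equation}\label{lyap}
LU^N=NU^{N-1}LU+\tfrac12N(N-1)U^{N-2}\,\Gamma U\le-\kappa U^N+C_N .
\end{equation}

Write $U_\tau=U(u^\nu(\tau))$. Since $XU=0$, formulas \eqref{ito} and
\eqref{lyap} and Fatou's lemma yield
\[
\E\big(U_\tau^N\mid u^\nu(0)\big)\le e^{-\kappa\tau}U_0^N+C_N/\kappa .
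\]
For a stationary solution and any $\lambda>0$, Jensen's inequality now gives
\[
\E(U_0^N\wedge\lambda)=\E(U_\tau^N\wedge\lambda)
\le\E\big((e^{-\kappa\tau}U_0^N)\wedge\lambda\big)+C_N/\kappa .
\]
Letting $\tau\to\infty$ and then $\lambda\to\infty$, we get
$\E U_0^N\le C_N/\kappa$. In the Cauchy problem $U_0$ is a constant. So in
both cases $\E U_0^N$ is bounded uniformly in $\nu$.

Finally, by \eqref{lyap} the process $U_\tau^N+C_N(T-\tau)$ is a non-negative
local supermartingale on $[0,T]$. Hence
\[
\PP\Big\{\max_{0\le\tau\le T}U_\tau\ge\lambda\Big\}
\le\lambda^{-N}\big(\E U_0^N+C_NT\big).
\]
Since $N$ is arbitrary and $\|u\|_m^2\le2U$, the theorem follows. \qed

\end{document}
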